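\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rec}{\mathcal R}
\newcommand{\Fam}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\intr}{int}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remark}{Remark}

\title[Line fields and unbounded singular orbits]{Absence of line fields and Ma\~n\'e's theorem\\ in the presence of unbounded singular orbits}
\author{Claude}
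\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a transcendental meromorphic function such that only finitely many singular orbits visit some punctured neighbourhood of $\infty$. We prove that, if no singular value in the Julia set is recurrent, then the Julia set supports no invariant line field. This removes two hypotheses from a theorem of Rempe and van Strien and weakens a third; in particular, it covers every nonrecurrent function with finitely many singular values. An example shows that it is not enough to assume that the singular set and each individual singular orbit are bounded.

The proof rests on a version of Ma\~n\'e's theorem that allows singular orbits to accumulate on asymptotic values, and on a rescaling argument that needs no bound on the degree of pullbacks.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon\C\to\Ch$ be a transcendental meromorphic function; entire functions are included throughout. Excluding invariant line fields on the Julia set $J(f)$ is a basic step towards rigidity and density of hyperbolicity. Some entire functions do have such line fields \cite{EL1}. None is expected when the set $S(f)\subset\Ch$ of singular values is finite; see \cite[\S8.6]{BR}.

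Extending \cite{GKS}, Rempe and van Strien \cite[Theorem 1.1]{RvS} proved that $J(f)$ supports no invariant line field under four hypotheses:
\begin{enumerate}
\item[(i)] the finite part of the postsingular set is bounded;
\item[(ii)] no critical point is recurrent;
\item[(iii)] there are no wandering domains;
\item[(iv)] the orders of the pre-poles are uniformly bounded.
\end{enumerate}
It is now known that every orbit in a wandering domain is unbounded \cite{Ye,DPU,PRW}. Together with \cite[Theorem 7.4]{RvS}, this shows that (iii) can be omitted. In this article we also omit (iv), and we allow finitely many singular orbits to violate (i).

We say that $f$ is \emph{finite at infinity} if, for some $R_0$, only finitely many singular values have an orbit that meets $\{R_0<|z|<\infty\}$. This is the case if (i) holds, and also if $S(f)$ is finite. For a disk $V$, a component of $f^{-1}(V)$ is \emph{singular} if it is not mapped univalently onto $V$. As in \cite[Definition 2.6]{RvS}, a singular value $s$ is \emph{recurrent} if, for every disk $V$ centred at $s$, the orbit of $s$ meets a singular component of $f^{-1}(V)$. A recurrent singular value belongs to its own limit set $\omega(s)$.

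\begin{thm}[Absence of line fields]\label{thm:main}
Let $f$ be a transcendental meromorphic function that is finite at infinity. If no singular value in $J(f)$ is recurrent, then $J(f)$ supports no invariant line field.
\end{thm}

\begin{remark}
Under (i), compactness shows that a recurrent singular value is the image of a recurrent critical point. So (i) and (ii) alone imply the conclusion. The finitely many unbounded singular orbits may escape or oscillate, and may accumulate on each other, on asymptotic values, or on critical points of unbounded order.
\end{remark}

It is natural to ask whether Theorem \ref{thm:main} holds whenever $S(f)\cap\C$ is bounded. It does not, even if every singular orbit is very simple.

\begin{thm}[A nonrecurrent function with a line field]\label{thm:example}
There is a transcendental meromorphic function $f$, with a pole at $0$ and an attracting fixed point, such that $S(f)$ is a bounded subset of $\C$, every singular value other than $0$ is attracted to the fixed point, and $J(f)$ supports an invariant line field.
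\end{thm}

The proof of Theorem \ref{thm:main} has two parts. The first is a version of Ma\~n\'e's theorem \cite{Ma}. When $S(f)$ is finite, it has the following consequence, in which
\[ \Rec(f):=\bigcup\{\omega(s): s\in S(f)\text{ is recurrent}\}. \]

\begin{thm}[Hyperbolic sets and rotation domains]\label{thm:mane}
Let $f$ be a transcendental meromorphic function with $S(f)$ finite.
\begin{enumerate}
\item[(a)] Let $X\subset J(f)\cap\C$ be compact, forward invariant and disjoint from $\Rec(f)$. If $X$ contains no critical or parabolic periodic point, then $X$ is a hyperbolic set.
\item[(b)] Every Cremer point, and the boundary of every Siegel disk or Herman ring, is contained in $\Rec(f)$.
\end{enumerate}
\end{thm}

The corresponding results in \cite[\S2]{RvS} need \emph{strong} nonrecurrence, which fails as soon as one singular orbit runs into a tract over another singular value. The question whether this can be avoided is raised at the end of that section, with the family $bze^z+a$ as a test case. Theorem \ref{thm:mane} answers it.

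The second part is a rescaling argument at a density point of the line field. It does not require an iterate of bounded degree that takes small scales to large ones, and it gives two further results.

\begin{thm}[Line fields and recurrence]\label{thm:local}
Let $f$ be a transcendental meromorphic function with $S(f)$ finite. Then $\omega(z)\subset\Rec(f)$ for almost every $z$ in the support of any invariant line field on $J(f)$.
\end{thm}

\begin{thm}[Line fields on escaping sets]\label{thm:escaping}
Let $f$ be a transcendental meromorphic function with $S(f)\cap\C$ bounded. Then $\{z\in J(f):f^n(z)\to\infty\}$ supports no invariant line field.
\end{thm}

Theorem \ref{thm:escaping} was proved by Rempe \cite{Re} for entire functions, and in \cite[Theorem 7.2]{RvS} for poles of bounded order. When the orders are unbounded, the escaping set can have positive area even if there is no tract over $\infty$ \cite{BK}. For exponential maps, instability of nonrecurrent parameters with unbounded singular orbit is due to Aspenberg and Cui \cite{AC}. Okuyama \cite{Ok} has a form of Ma\~n\'e's theorem in which the limit sets of all asymptotic values are excluded.

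We do not prove the full conjecture for finite $S(f)$: Theorem \ref{thm:local} only reduces it to orbits that converge to $\Rec(f)$. We also leave open whether there is an entire counterexample of the kind given in Theorem \ref{thm:example}.

Our proof of Ma\~n\'e's theorem keeps the self-improving induction of \cite{Ma,ST,RvS}, but replaces the count of branch points by a second induction, over the singularities. Rescaling at a density point goes back to McMullen \cite{McM}; compare also \cite{MR}. The use of periodicity of the line field in logarithmic coordinates comes from \cite{Re}.

\subsection*{Structure of the article}
Section \ref{sec:fatou} deals with the Fatou set, Section \ref{sec:mane} with Ma\~n\'e's theorem, and Section \ref{sec:line} with the rescaling argument. The example is constructed in Section \ref{sec:example}, which is independent of these. The remaining theorems are deduced in Section \ref{sec:proofs}.

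\subsection*{Basic notation}
Distances and diameters are spherical unless stated otherwise. Euclidean and spherical disks are denoted $\D_r(z)$ and $\D^\#_r(z)$. We write $B(w,R)$ for a hyperbolic ball, in curvature $-1$, in the unit disk $\D$ or the right half-plane $\HH$. The Fatou set is $F(f)$, and $\infty\in J(f)$. The orbit of a point includes the point itself, and stops if it reaches $\infty$. Limit sets are taken in $\Ch$. The countable set of attracting and parabolic periodic points is denoted $L$.

We refer to \cite{Be} for background, and use the following facts repeatedly.
\begin{enumerate}
\item[(F1)] $J(f)$ is perfect, and repelling periodic points are dense in it. So, if $n_k\to\infty$, the sequence $(f^{n_k})$ cannot be defined and normal on an open set that meets $J(f)$.
\item[(F2)] Let $V$ be a simply connected hyperbolic domain with $V\cap S(f)\subset\{v\}$. Then each component of $f^{-1}(V)$ is simply connected. It is mapped either conformally onto $V$, or like a power map branched over $v$, or as a universal covering onto $V\setminus\{v\}$.
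\end{enumerate}
An \emph{anchor} is a finite union of periodic cycles that has at least three points. If $f^n\circ q$ omits an anchor, then so does $q$. Every point of $\Ch$ has a neighbourhood that misses some anchor.

\section{Fatou components}\label{sec:fatou}

In this section and the next, $f$ is finite at infinity. Let $\Omega_\infty\subset\C$ be the open set of points whose orbits meet $\{R_0<|z|<\infty\}$, and put
\[ K:=\Ch\setminus\Omega_\infty,\qquad T_\infty:=S(f)\cap\Omega_\infty. \]
We take $R_0$ so large that $T_\infty$ is finite and each of its points has an unbounded orbit in $\C$. The set $K$ is compact and forward invariant, and $\infty$ is an isolated point of $K$.

We use the following theorem of Ye \cite{Ye} and of Drach, Pardo-Sim\'on and U\v{c}akar \cite[Theorem B]{DPU}; for entire functions see also Prochorov, Rempe and Waterman \cite{PRW}.

\begin{thm}[Wandering orbits are unbounded]\label{thm:unbounded}
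On every wandering domain of a transcendental meromorphic function, some subsequence of the iterates tends to $\infty$ locally uniformly. \qed
\end{thm}

\begin{prop}[No wandering or Baker domains]\label{prop:fatou}
If $f$ is finite at infinity, then $f$ has no wandering domain and no Baker domain.
\end{prop}

For finite $S(f)$ this is classical \cite{BKL,Be}. The argument with loops below follows \cite{BKL}. The area argument is Ye's, and the simply connected case can also be read off from the results of \cite{Ye}.

\begin{proof}
For each $p$, the set $\C\cap\bigcup_{k<p}f^k(S(f))$ is bounded. By \cite{RS}, this implies that $f^{pn}$ does not tend to $\infty$ on any Fatou component. Every cycle of Baker domains contains such a component \cite[Theorem 13]{Be}, so there are none.

Let $(U_n)$ be the orbit of a wandering domain. By Theorem \ref{thm:unbounded}, every $U_n$ lies in $\Omega_\infty$. After discarding finitely many terms, no $U_n$ meets $S(f)$, so each $f\colon U_n\to U_{n+1}$ is a covering.

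\emph{The $U_n$ are simply connected.} Otherwise we may assume that there is an essential closed curve $\gamma_0$ in $U_0$. Then $\gamma_n:=f^n\circ\gamma_0$ is essential in $U_n$. Limit functions on $U_0$ are constant, so $\diam\gamma_n\to0$. For large $n$, let $W_n$ be the complement of the large component of $\Ch\setminus\gamma_n$. Then $\diam W_n\to0$, and $\intr W_n$ meets $J(f)$. Fix $n_0$ so large that, for $j\ge n_0$,
\begin{itemize}
\item if $W_j$ meets $T_\infty$, then it contains only one point of $K\cup T_\infty$;
\item $\diam f(\C\setminus W_j)>2\diam W_{j+1}$.
\end{itemize}
Suppose that $j\geq n_0$ and that $W_{j+1}$ contains at most one point of $K$. Since $\partial W_{j+1}\subset U_{j+1}$, the set $W_{j+1}$ has arbitrarily small simply connected neighbourhoods $V$ containing at most one point of $K\cup T_\infty\supset S(f)$. By (F2), the component of $f^{-1}(V)$ containing $\gamma_j$ is simply connected, and contains at most one preimage of that point. It cannot contain $\Ch\setminus W_j$, so it contains $W_j$. Hence $f(W_j)\subset W_{j+1}$, and $W_j$ contains at most one point of $K$.

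Along a subsequence $W_n\to\infty$, and then $W_n\cap K\subset\{\infty\}$. By backward induction, $f^{n-n_0}(W_{n_0})\subset W_n$ for these $n$. This contradicts (F1).

\emph{The area argument.} Now $f\colon U_n\to U_{n+1}$ is conformal. Let $A$ be an anchor consisting of repelling cycles, and put $X:=\Ch\setminus(K\cup A)$ and $Y:=X\setminus T_\infty$. Let $a_X,a_Y$ be the hyperbolic area measures. By the Gauss--Bonnet theorem and approximation, the positive measure $a_Y-a_X$ on $Y$ has mass at most $2\pi\#T_\infty$ \cite[Lemma 2.2]{DPU}.

Let $E\subset U_0$ be compact and put $E_n:=f^n(E)$. Since $f^{-1}(Y)\subset X$ covers $Y$, we have $a_X(E_n)\le a_Y(E_{n+1})$. The $E_n$ are disjoint, so
\[ a_X(E)\le a_X(E_n)+2\pi\#T_\infty . \]
Along a subsequence $E_n\to\infty$, which is a puncture of $X$, and so $a_X(E_n)\to0$. Thus $a_X(E)\le2\pi\#T_\infty$. As $A$ increases to a dense subset of $J(f)$, the hyperbolic metric of $X$ converges on $U_0$ to that of $U_0$. Hence $U_0$ has finite hyperbolic area, which is absurd.
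\end{proof}

It follows that orbits in $F(f)$ are bounded, and that they accumulate on $J(f)$ only at points of $L$. In particular $T_\infty\subset J(f)$. Each cycle in $L$ attracts a singular value \cite[Theorem 7]{Be}. Hence $L\subset K$, and $L$ is finite if $S(f)$ is.

\begin{lem}[Pullbacks are small]\label{lem:small}
Let $x\in\Ch\setminus L$ and $R,\eta>0$. Then $x$ has a neighbourhood $V$ with the following property. If $q\colon\D\to\C$ is holomorphic and $f^n(q(\D))\subset V$ for some $n\ge0$, then $\diam q(B(0,R))<\eta$.
\end{lem}

\begin{proof}
Otherwise there are $q_k$ and $n_k$ with $f^{n_k}\circ q_k\to x$ uniformly and $\diam q_k(B(0,R))\ge\eta$. For large $k$ the $q_k$ omit an anchor, so a subsequence has a nonconstant limit. Along it, $f^{n_k}\to x$ on some open set. Hence $n_k\to\infty$, and this open set lies in $F(f)$ by (F1). So $x$ is a constant limit function on a Fatou component, and $x\in L$ by Proposition \ref{prop:fatou}.
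\end{proof}

\begin{lem}[Limit sets]\label{lem:omega}
If the orbit of $z\in J(f)$ avoids $L\cup\{\infty\}$, then $\omega(z)\setminus L$ is dense in $\omega(z)$.
\end{lem}

\begin{proof}
A point $x\in\omega(z)\cap L$ is parabolic. By the flower theorem, every close approach of the orbit to $x$ is followed by a visit to any given sufficiently small annulus $\{\eps\le|w-x|\le2\eps\}$. So $x$ is not isolated in $\omega(z)$. Since $L$ is countable, the claim follows from Baire's theorem.
\end{proof}

\section{Ma\~n\'e's theorem}\label{sec:mane}

A pullback that passes through an asymptotic value is unbounded, and its later pullbacks need not be small. We therefore follow only backward orbits that keep away from the singularities. The difficulty is that Ma\~n\'e's argument also involves neighbouring backward orbits, and these may drift towards a singularity. Nonrecurrence will allow us to order the singularities so that such an orbit has already been dealt with at an earlier stage.

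\subsection*{An abstract version of the theorem}
A \emph{holomorphic disk} is a locally injective holomorphic map $p\colon B\to\C$ on a round disk $B$ with a marked centre $\zeta$. A \emph{chain} is a sequence $x_0,\dots,x_n\in\C$ with $f(x_k)=x_{k-1}$. We say that $p$ \emph{lifts} along the chain if there are holomorphic maps $p_k\colon B\to\C$ with $p_0=p$, $f\circ p_k=p_{k-1}$ and $p_k(\zeta)=x_k$. The $p_k$ are then unique, and are holomorphic disks.

\begin{defn}[Ladders]
A \emph{gauge} is a continuous function $u\colon\C\to[0,1]$ such that, for some $\kappa$, the oscillation of $u$ on any connected set $E$ is at most $\kappa\max(\diam E,\diam f(E))$.

Let $\Omega\subset\C$ be open with $f^{-1}(\Omega)\subset\Omega$. Gauges $u_1,\dots,u_m$, where $m\ge0$, \emph{guard} $\Omega$ if for every $r>0$ there is $\eta>0$ with the following property. If $u_j(x)\ge r$ for all $j$, then every holomorphic disk in $\Omega$ whose centre maps to $f(x)$, and whose image has diameter less than $\eta$, lifts along the chain $f(x),x$.

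A \emph{ladder} is a sequence $(u_j,\Omega_j)_{1\le j\le m}$ such that $\{u_j<1\}\subset\Omega_j$ and $u_1,\dots,u_{j-1}$ guard $\Omega_j$. A chain is \emph{$r$-free} for the ladder if $u_j(x_k)\ge r$ for all $j$ and all $k\ge1$.
\end{defn}

\begin{thm}[General form of Ma\~n\'e's theorem]\label{thm:abstract}
Suppose that the gauges of a ladder guard $\Omega$. Let $x\in\Ch\setminus L$ and $r,R>0$. Then $x$ has a neighbourhood $V$ with the following property. If $p\colon\D\to\Omega$ is a holomorphic disk with $f^l(p(\D))\subset V$ for some $l\ge0$, then $p|_{B(0,R)}$ lifts along every $r$-free chain starting at $p(0)$.
\end{thm}

\begin{proof}
We use induction on the length $m$ of the ladder. We may assume that $R\ge5$. After decreasing $r$, we may also assume that $r<1$ and that $r\notin u_i(L)$ for all $i$. Then the closure $\Gamma_i$ of $\{u_i=r\}$ in $\Ch$ is a compact set disjoint from $L$.

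Choose $\eta>0$ so that the following hold.
\begin{enumerate}
\item $\eta$ is as in the guarding property of $\Omega$ for $r/2$.
\item $\kappa\eta<\min(r/2,1-r)$, where $\kappa$ is a constant that works for all the gauges.
\item Let $q\colon B(\zeta,R-2)\to\Omega_i$ be a holomorphic disk whose image has diameter less than $\eta$, with $\dist(q(\zeta),\Gamma_i)<\eta$. Then $q|_{B(\zeta,2)}$ lifts along every $r/2$-free chain starting at $q(\zeta)$.
\end{enumerate}
To obtain (3), apply the induction hypothesis to $\Omega_i$ at each point of $\Gamma_i$, and use compactness. By Lemma \ref{lem:small}, we can then choose $V$ so that:
\begin{enumerate}
\item[(4)] If $\varrho\in\{R-1,R\}$ and $q\colon B(\zeta,\varrho)\to\C$ is holomorphic, with $f^n(q(B(\zeta,\varrho)))\subset V$ for some $n$, then $\diam q(B(\zeta,\varrho-1))<\eta$.
\end{enumerate}

We prove the assertion, for all $p$ at once, by induction on the length $n$ of the chain. The case $n=0$ is trivial. Let $x_0,\dots,x_n$ be $r$-free. The lifts $p_0,\dots,p_{n-1}$ exist on $B(0,R)$. By (4) and (1), the lift $p_n$ exists on $B(0,R-1)$. By (4) again, all the sets $p_k(B(0,R-2))$, $k\le n$, have diameter less than $\eta$.

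Let $\zeta\in B(0,R-2)$ and put $y_k:=p_k(\zeta)$. By (2), the chain $y_0,\dots,y_n$ is $r/2$-free. We claim that $p|_{B(\zeta,2)}$ lifts along it.

Let $k\in\{1,\dots,n\}$ be maximal such that $y_0,\dots,y_{k-1}$ is $r$-free. The induction hypothesis, applied to $p$ recentred at $\zeta$, gives lifts $q_0,\dots,q_{k-1}$ on $B(\zeta,R)$. As before, $q_k$ exists on $B(\zeta,R-1)$, and $q_{k-1}$ and $q_k$ map $B(\zeta,R-2)$ to sets of diameter less than $\eta$. If $k=n$, we are done.

Otherwise $u_i(y_k)<r\le u_i(x_k)$ for some $i$. The connected set $p_k(B(0,R-2))$ therefore meets $\Gamma_i$, so $\dist(y_k,\Gamma_i)<\eta$. By (2), we have $u_i<1$ on $q_k(B(\zeta,R-2))$, so this set lies in $\Omega_i$. Now (3) lifts $q_k|_{B(\zeta,2)}$ along $y_k,\dots,y_n$. This proves the claim.

Thus $p_n$ continues analytically to $B(\zeta,2)$ for every $\zeta\in B(0,R-2)$. Hence it extends to $B(0,R)$, which completes both inductions.
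\end{proof}

\subsection*{An explicit version}
We call an open set $\Omega\subset\C\setminus L$ \emph{admissible} if $f^{-1}(\Omega)\subset\Omega$ and $\Omega$ contains only finitely many singular values, none of them recurrent. There are two examples to keep in mind. Under the hypotheses of Theorem \ref{thm:main}, the set $\Omega_\infty$ is admissible. If $S(f)$ is finite, then $\C\setminus(\Rec(f)\cup L)$ is admissible.

For $t\in S(f)$, let $Z(t,\delta)$ be the union of the singular components of $f^{-1}(\D^\#_\delta(t))$.

\begin{lem}[The ladder of an admissible set]\label{lem:ladder}
Let $\Omega$ be admissible. For a suitable enumeration $t_1,\dots,t_m$ of $S(f)\cap\Omega$ and for small $\delta$, put
\[ Z_j:=Z(t_j,\delta),\qquad \Omega_j:=\bigcup_{n\ge0}f^{-n}(Z_j),\qquad
u_j(x):=\begin{cases}\dist(f(x),t_j)/\delta&x\in Z_j,\\ 1&x\notin Z_j.\end{cases} \]
Then $(u_j,\Omega_j)$ is a ladder whose gauges guard $\Omega$. The $u_j$ vanish only at critical points.
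\end{lem}

\begin{proof}
Write $t\succ t'$ if the orbit of $t$ meets $Z(t',\delta)$ for all $\delta>0$. In that case $t'$ lies in the closure of the orbit of $t$, so the orbit of $t$ meets every open subset of $\C$ that is met by the orbit of $t'$. Hence $\succ$ is transitive. On $S(f)\cap\Omega$ it is irreflexive, by nonrecurrence.

Enumerate so that $t_i\succ t_j$ implies $i<j$. Take $\delta$ so small that the disks $\D^\#_\delta(t_j)$ are disjoint subsets of $\Omega$, and that the orbit of $t_i$ misses $Z_j$ whenever $i\ge j$. With $\Omega_{m+1}:=\Omega$, we then have
\[ S(f)\cap\Omega_j\subset\{t_1,\dots,t_{j-1}\}\qquad(1\le j\le m+1). \]
Since $\dist(f(x),t_j)=\delta$ for $x\in\C\cap\partial Z_j$, the function $u_j$ is a gauge with $\kappa=1/\delta$. By (F2), its zeros are critical points.

Let $0<r\le1$, and suppose that $u_i(x)\ge r$ for $i<j$. Let $p$ be a holomorphic disk in $\Omega_j$, centred at $f(x)$, whose image has diameter less than $r\delta$. If the image contains no singular value, then $p$ lifts. Otherwise it contains some $t_i$ with $i<j$, and hence lies in $\D^\#_{r\delta}(t_i)$. Then $x\notin Z_i$, so the component of $f^{-1}(\D^\#_\delta(t_i))$ containing $x$ is mapped conformally, and again $p$ lifts.
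\end{proof}

If $N\subset\C$ is a round disk punctured at $v\in\Ch$, we use the universal covering
\begin{equation}\label{eq:pi}
\pi\colon\HH\to N,\qquad\pi(w)=M(e^{-w}),
\end{equation}
where $M$ is a M\"obius map from $\D$ onto $N\cup\{v\}$ with $M(0)=v$. For fixed $R$, the sets $\pi(B(w,R))$ tend to $v$ as $\re w\to\infty$.

\subsection*{Applications to hyperbolic sets and rotation domains}

\begin{prop}\label{prop:applications}
Let $\Omega$ be admissible. Then every compact forward invariant set $X\subset\Omega\cap J(f)$ without critical points is hyperbolic. Moreover, $\Omega$ does not meet the boundary of any Siegel disk or Herman ring.
\end{prop}

\begin{proof}
Take the ladder of Lemma \ref{lem:ladder}. Its gauges are bounded below by some $r>0$ on $X$. By Theorem \ref{thm:abstract} and compactness, disks of a fixed radius about points of $X$ lift along all chains in $X$. So $X$ lies in the radial Julia set, and a compact forward invariant subset of the radial Julia set in $\C$ is hyperbolic \cite[Lemma 3.4]{RvS}.

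Now let $U$ be the union of a cycle of rotation domains, so that $f\colon U\to U$ is bijective. Suppose that a holomorphic disk $p$ is centred in $U$, omits an anchor, and lifts along all chains in $U$. We claim that its image lies in $U$. Indeed, its lifts $p_n$ form a normal family. Choose $n_k\to\infty$ with $f^{n_k}\to\mathrm{id}$ on $U$. Then $p_{n_k}\to p$ near the centre, and hence everywhere. So each point in the image of $p$ has a neighbourhood on which $f^{n_k}$ omits the anchor for large $k$. By (F1) the image lies in $F(f)$, and hence in $U$.

Suppose that $x\in\Omega\cap\partial U$. If all the gauges have positive infimum on $U$, then Theorem \ref{thm:abstract} and the claim show that disks of a fixed radius about the points of $U$ near $x$ lie in $U$. This is impossible.

Otherwise let $j$ be minimal with $\inf_Uu_j=0$. Let $\pi$ be as in \eqref{eq:pi} for $\D^\#_\delta(t_j)\setminus\{t_j\}$. There are points $y\in U\cap Z_j$ with $f(y)=\pi(w)$ and $\re w$ arbitrarily large. Let $p\colon B(w,2)\to Z_j$ be the lift of $\pi$ with $p(w)=y$. Apply Theorem \ref{thm:abstract} to $\Omega_j$, at the point $t_j$ and with $l=1$. Together with the claim, it gives $p(B(w,1))\subset U$ when $\re w$ is large. As $f$ is injective on $U$, we get $p(w+2\pi i)=p(w)$. By (F2), this cannot happen in a singular component.
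\end{proof}

\section{Line fields}\label{sec:line}

An \emph{invariant line field on $J(f)$} is a measurable function $\mu$, not almost everywhere zero, with $|\mu|\in\{0,1\}$, with $\mu=0$ on $F(f)$, and with
\[ f^*\mu:=(\mu\circ f)\,\overline{f'}/f'=\mu\quad\text{almost everywhere.} \]
Its support is $\{|\mu|=1\}$. We need the following consequence of \cite[Theorem 6.1]{RvS}; see also \cite{MR}.

\begin{thm}[No univalent line fields]\label{thm:univalent}
If $f$ is transcendental, then such a $\mu$ cannot agree almost everywhere on a disk with $\overline{\psi'}/\psi'$, where $\psi$ is univalent. \qed
\end{thm}

We call $z$ \emph{typical} if every point of its orbit lies in $(J(f)\cap\C)\setminus L$, is not critical, and is a Lebesgue point of $\mu$ at which $|\mu|=1$. Almost every point of the support is typical. Fix a typical point $z$, and note that $J(f)$ has density one at $z$. Until Lemma \ref{lem:double} inclusive, $f$ may be any transcendental meromorphic function.

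\subsection*{Rescaling near a typical point}

\begin{lem}[Limits of pullbacks]\label{lem:rescale}
Let $a_k\in\C\setminus\{0\}$ with $a_k\to0$ and $|y_k-z|=O(|a_k|)$. Let $\psi_k\to\psi$ locally uniformly on a domain $W$, where $\psi$ is holomorphic and locally injective. Then, along a subsequence,
\[ (y_k+a_k\psi_k)^*\mu\to c\,\overline{\psi'}/\psi'\quad\text{in }L^1_{\rm loc}(W),\qquad\text{where }|c|=1. \]
\end{lem}

\begin{proof}
The pullback equals $\mu(y_k+a_k\psi_k)\,(\overline{a_k}/a_k)\,\overline{\psi_k'}/\psi_k'$. Locally, the $\psi_k$ are injective and have derivatives bounded away from zero. Since $z$ is a Lebesgue point, the first factor tends to $\mu(z)$ in $L^1_{\rm loc}$.
\end{proof}

\begin{lem}[Rescaling limits are constant]\label{lem:constant}
Suppose that $\rho_k\to0$ and $|y_k-z|=O(\rho_k)$. If $g_k(\xi):=f^{n_k}(y_k+\rho_k\xi)$ converges locally uniformly on $\D$, then the limit is constant.
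\end{lem}

\begin{proof}
Otherwise there are branches $\psi_k$ of $g_k^{-1}$ that converge, on some disk, to a univalent function $\psi$. By invariance, $(y_k+\rho_k\psi_k)^*\mu=\mu$. So $\mu=c\,\overline{\psi'}/\psi'$ on this disk, contrary to Theorem \ref{thm:univalent}.
\end{proof}

\begin{defn}[Visible sequences]
A sequence $(\Delta_k,n_k)$, where $\Delta_k=\D_{\rho_k}(y_k)$ and $n_k\to\infty$, is \emph{visible} if
\begin{itemize}
\item $\rho_k\to0$ and $|y_k-z|=O(\rho_k)$;
\item $f^{n_k}\colon\Delta_k\to\C$ is defined and locally injective, and omits an anchor that does not depend on $k$.
\end{itemize}
Its \emph{trace} is the sequence $f^{n_k}(y_k)$.
\end{defn}

A visible sequence remains visible if $n_k$ is replaced by $l_k\le n_k$ with $l_k\to\infty$, or if $\Delta_k$ is replaced by the concentric disk $\frac12\Delta_k$ of half the radius. Every point of $\omega(z)$ is the limit of a trace: take $y_k=z$ and $\rho_k$ sufficiently small.

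\begin{lem}[Properties of visible sequences]\label{lem:visible}\leavevmode
\begin{enumerate}
\item[(a)] For a visible sequence, $\diam f^{n_k}(\frac12\Delta_k)\to0$.
\item[(b)] For a visible sequence, the branches of $f^{-n_k}$ that take $f^{n_k}(y_k)$ to $y_k$ cannot be defined on spherical disks of a fixed radius about these points.
\item[(c)] For every $C$ there is $\eps>0$ such that, for sequences with $|y_k-z|\le C\rho_k$ and $\rho_k\le\eps$, the condition $\rho_k\to0$ follows from the other conditions.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Montel's theorem and Lemma \ref{lem:constant}.

For (b), suppose that the branches are defined on such disks, which we may take to be small. Let $s_k$ be the reciprocal of the spherical derivative of $f^{n_k}$ at $y_k$. By normality on $\Delta_k$, we have $\rho_k=O(s_k)$. By Koebe's theorem, the image of the $k$-th branch contains $\D_{cs_k}(y_k)$ for some fixed $c>0$. By (F1), $s_k\to0$. The maps $\xi\mapsto f^{n_k}(y_k+cs_k\xi)$ then have a nonconstant limit function, contrary to Lemma \ref{lem:constant}.

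For (c), use density to choose $\eps$ so that $\frac12\Delta$ meets $J(f)$ for each disk $\Delta$ in question. If $\rho_k\not\to0$, then infinitely many $\Delta_k$ contain a fixed disk that meets $J(f)$. This contradicts (F1).
\end{proof}

The next lemma takes the place of a bound on the degree.

\begin{lem}[Doubling]\label{lem:double}
Let $N$ and $\pi$ be as in \eqref{eq:pi}. Let $(\Delta_k,n_k)$ be visible, with $f^{n_k}(\Delta_k)\subset N$ and with trace $\pi(w_k)$, where $\re w_k\to\infty$. Suppose that, for every $R$ and all sufficiently large $k$, there is a holomorphic map $\phi_k\colon B(w_k,R)\to\C$ with $\phi_k(w_k)=y_k$ and $f^{n_k}\circ\phi_k=\pi$.

Then there is $R$ such that, along a subsequence, $\phi_k(B(w_k,R))$ contains a disk $\D_{\rho_k'}(y_k')$ with
\[ |y_k'-z|\le2\rho_k',\qquad \rho'_k\ge2\rho_k,\qquad\rho_k'\to0. \]
\end{lem}

\begin{proof}
Choose $R_k\to\infty$ so that $\phi_k$ is defined on $B_k:=B(w_k,R_k)$. If $\phi_k(w)=\phi_k(w')$, then $w'-w\in2\pi i\Z$. Since $f^{n_k}$ is locally injective on $\phi_k(B_k)$, the difference $w'-w$ is then a period of $\phi_k$ on the convex set $B_k$. Let $d_k\in\{1,2,\dots,\infty\}$ be the least positive integer such that $2\pi id_k$ occurs in this way. Then $\phi_k$ is injective on the part of $B_k$ in any open horizontal strip of height $2\pi d_k$. Put
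\[ \ell_k:=\min(d_k,\re w_k),\qquad a_k:=\ell_k\phi_k'(w_k),\qquad
\psi_k(\xi):=\frac{\phi_k(w_k+\ell_k\xi)-y_k}{a_k}. \]

\emph{The scale $a_k$.} Let $G\colon\Delta_k\to\HH$ satisfy $\pi\circ G=f^{n_k}$ and $G(y_k)=w_k$, so that $G'(y_k)=1/\phi_k'(w_k)$. By the Schwarz lemma, $\rho_k|G'(y_k)|\le2\re w_k$ and $G(\frac12\Delta_k)\subset B_k$ for large $k$. Hence $\phi_k\circ G=\mathrm{id}$ on $\frac12\Delta_k$. By Koebe's theorem, $\phi_k$ is injective on the disk of radius $\rho_k|G'(y_k)|/8$ about $w_k$. This radius is therefore at most $\pi d_k$. Together, the two estimates give
\begin{equation}\label{eq:scale}
\rho_k\le8\pi|a_k|.
\end{equation}
In particular, $|y_k-z|\le C|a_k|$ for some $C$. Koebe's theorem also shows that $\phi_k(B_k)$ contains a disk about $y_k$ of radius comparable to $|a_k|$. As $f^{n_k}$ maps this disk into $N$, (F1) implies that $a_k\to0$.

\emph{The limit.} Pass to a subsequence with $\re w_k/\ell_k\to b\in[1,\infty]$. The domains of the $\psi_k$ exhaust $H:=\{\re\xi>-b\}$. We have $\psi_k(0)=0$ and $\psi_k'(0)=1$, and $\psi_k$ is injective on horizontal strips of height $2\pi$. By the distortion theorem, a further subsequence converges to a holomorphic function $\psi$ on $H$ with the same properties.

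We claim that $\psi(H)$ contains a half-plane. If $b=\infty$, this follows from Picard's theorem. If $b<\infty$, then $\ell_k\to\infty$. By invariance,
\[ \big((y_k+a_k\psi_k)^*\mu\big)(\xi)=(\pi^*\mu)(w_k+\ell_k\xi), \]
and the right-hand side has period $2\pi i/\ell_k\to0$. By Lemma \ref{lem:rescale}, $\overline{\psi'}/\psi'$ is invariant under all vertical translations. So the harmonic function $\arg\psi'$ depends only on $\re\xi$, and hence $\psi'(\xi)=e^{i\beta\xi}$ with $\beta$ real. If $\beta\ne0$, then $\psi(2\pi/|\beta|)=\psi(0)$, contrary to injectivity on strips. Thus $\psi(\xi)=\xi$, which proves the claim.

In the half-plane, choose a closed disk $\overline{\D_\varrho(\xi_0)}$ with $\varrho\ge16\pi$ and $|\xi_0|+C\le2\varrho$. By Hurwitz's theorem, there is a compact set $Q\subset H$ such that $\psi_k(Q)$ contains this disk for large $k$. For a suitable fixed $R$, we have $w_k+\ell_kQ\subset B(w_k,R)$. In view of \eqref{eq:scale}, we can take $y_k':=y_k+a_k\xi_0$ and $\rho_k':=\varrho|a_k|$.
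\end{proof}

\subsection*{Where traces cannot accumulate}
For the rest of this section, $f$ is finite at infinity. We say that a gauge $u$ is \emph{avoided} if every visible sequence satisfies
\[ \liminf_{k\to\infty}\ \min_{0\le l<n_k}u(f^l(y_k))>0. \]
Suppose that $u$ is positive on the orbit of $z$ but is not avoided. For fixed $l$ we have $f^l(y_k)\to f^l(z)$, so the times at which $u$ becomes small tend to infinity. Hence
\begin{equation}\label{eq:notavoided}
\text{there is a visible sequence with } u(f^{n_k-1}(y_k))\to0.
\end{equation}

\begin{prop}[Exclusion]\label{prop:exclusion}
Suppose that the gauges of a ladder guard $\Omega$ and are all avoided.
\begin{enumerate}
\item[(a)] No trace converges to a point of $\Omega\setminus L$.
\item[(b)] Let $N\subset\C\setminus S(f)$ be a round disk punctured at $v\notin L$. Let $Z\subset\Omega$ be a union of components of $f^{-1}(N)$. Then no visible sequence with $f^{n_k-1}(\Delta_k)\subset Z$ has a trace that converges to $v$.
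\end{enumerate}
\end{prop}

\begin{proof}
In (a), the chains $f^{n_k}(y_k),\dots,f(y_k),y_k$ would be $r$-free for some $r>0$ and all large $k$. Theorem \ref{thm:abstract} would then contradict Lemma \ref{lem:visible}(b).

Suppose that there is a sequence as in (b), with $|y_k-z|\le C\rho_k$. By Lemma \ref{lem:visible}(a), after halving the disks and increasing $C$ we may shrink $N$ so that it misses an anchor. We may assume that $C\ge2$. Take $\eps$ from Lemma \ref{lem:visible}(c). Let $\Fam_n$ be the family of disks $\Delta=\D_\rho(y)$ such that
\[ \rho\le\eps,\qquad|y-z|\le C\rho,\qquad f^{n-1}(\Delta)\subset Z,\qquad f^n|_\Delta\text{ is locally injective}. \]
Every sequence of such disks with $n\to\infty$ is visible. Since the gauges are avoided, there is $r>0$ such that the chain $f^{n-1}(y),\dots,y$ is $r$-free for all large $n$ and all $\D_\rho(y)\in\Fam_n$.

Let $V$ be the neighbourhood of $v$ given by Theorem \ref{thm:abstract} for this $r$ and $R=1$. Let $V'\subset(N\cup\{v\})\cap\intr V$ be a closed disk about $v$. Let $\Fam_n'\subset\Fam_n$ consist of the disks with $f^n(y)\in V'$. For large $k$, the family $\Fam'_{n_k}$ is nonempty. Replace $\Delta_k$ by a member of it whose radius exceeds half the supremum of all its radii. Passing to a subsequence, we may assume that the new trace converges to some $x\in V'$.

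If $x\ne v$, then disks of a fixed radius about the points of the trace lie in $N\cap V$. They lift to $Z$, because $f\colon Z\to N$ is a covering. By Theorem \ref{thm:abstract} with $l=1$, smaller disks of a fixed radius lift all the way to $y_k$. This contradicts Lemma \ref{lem:visible}(b).

So $x=v$, and the trace is $\pi(w_k)$ with $\re w_k\to\infty$. Given $R$, lift $\pi|_{B(w_k,2R)}$ to $Z$ and apply Theorem \ref{thm:abstract} at $v$, again with $l=1$. For large $k$, this yields the maps $\phi_k$ required in Lemma \ref{lem:double}. The connected set $f^{n_k-1}(\phi_k(B(w_k,R)))$ lies in $Z$, and $\pi(B(w_k,R))\subset V'$ for large $k$. So the disks provided by that lemma belong to $\Fam'_{n_k}$. They are at least twice as large as $\Delta_k$, a contradiction.
\end{proof}

\begin{cor}[Traces avoid admissible sets]\label{cor:admissible}
Let $\Omega$ be admissible. Then the gauges from Lemma \ref{lem:ladder} are avoided, and no trace accumulates at a point of $\Omega$. If $\Omega$ contains a punctured neighbourhood of $\infty$, then no trace accumulates at $\infty$.
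\end{cor}

\begin{proof}
Suppose that $u_1,\dots,u_{j-1}$ are avoided and $u_j$ is not. The orbit of $z$ contains no critical point, so \eqref{eq:notavoided} gives a visible sequence with $f^{n_k-1}(y_k)\in Z_j$ and $f^{n_k}(y_k)\to t_j$. By Lemma \ref{lem:visible}(a), we have $f^{n_k-1}(\frac12\Delta_k)\subset Z_j$ for large $k$. These sets contain no critical points, so they lie in $Z_j\setminus f^{-1}(t_j)$. This contradicts Proposition \ref{prop:exclusion}(b), applied to $\Omega_j$ and $v=t_j$.

So all the gauges are avoided, and the second claim is Proposition \ref{prop:exclusion}(a). For the last claim, use Lemma \ref{lem:visible}(a) and Proposition \ref{prop:exclusion}(b), with a small punctured disk $N$ about $\infty$ and $Z=f^{-1}(N)$.
\end{proof}

\section{A nonrecurrent function with a line field}\label{sec:example}

As in \cite{EL1}, the line field will be carried by a wandering set of positive area. The new point is to control the singular values. We do so by gluing along lemniscates; for a related use of lemniscates, see \cite{BL}. Write $\operatorname{CV}(g)$ for the set of critical values of a rational function $g$.

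\begin{lem}[Gluing along a lemniscate]\label{lem:glue}
Let $g$ be rational, $\Lambda$ affine and $P$ a polynomial, all nonconstant. Put $Q:=\{|P|\le1\}$ and $\Gamma:=\{|P|=1\}$. Suppose that $g$ has no pole on $Q$, and that $P'$ and $\Lambda-g$ have no zero on $\Gamma$. Define
\[ g_m:=\frac{\Lambda+P^mg}{1+P^m}. \]
Then $g_m\to\Lambda$ on $\{|P|<1\}$ and $g_m\to g$ on $\Ch\setminus Q$, locally uniformly in the spherical metric. Each $g_m$ retains the finite poles of $g$, with their orders, and has simple poles on $\Gamma$. Every neighbourhood of $\operatorname{CV}(g)\cup g(\Gamma)\cup\Lambda(\Gamma)$ contains $\operatorname{CV}(g_m)$ for large $m$.
\end{lem}

\begin{proof}
Only the last claim needs proof. Let $\zeta_m\to\zeta$ be critical points of $g_m$, along some subsequence. If $\zeta\notin\Gamma$, then Hurwitz's theorem shows that $\zeta$ is a critical point of $g$ outside $Q$, and $g_m(\zeta_m)\to g(\zeta)$.

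If $\zeta\in\Gamma$, then $\zeta_m$ is not a pole for large $m$. With $t:=P(\zeta_m)^m$, the equation $g_m'(\zeta_m)=0$ reads
\[ m\,t\,(\Lambda-g)P'/P=g'\,(1+t)^2+(\Lambda-g)'\,(1+t). \]
Hence $m|t|=O((1+|t|)^2)$. So $t$ accumulates only at $0$ and $\infty$, and $g_m(\zeta_m)$ accumulates only at $\Lambda(\zeta)$ and $g(\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $D:=\overline{\D_1(10)}$, $f_0(z):=10+1/z$ and $r_0:=12$. Let $X\subset\{|z|>r_0\}$ be a Cantor set of positive area. We construct rational functions $f_k$ with a simple pole at $0$, radii $r_{k+1}>r_k+1$, compact sets $E_j\subset\{0<|z|<1/j\}$ for $j\ge1$, and finite sets $G_j$ for $j\ge0$. Every point of $X$ will be within Euclidean distance $2^{-j}$ of $G_j$.

Consider the following condition on a meromorphic function $g$.
\begin{enumerate}
\item[(A$_k$)] The sets $g(D)$, $g^2(E_j)$ for $j\le k$, and $g^{2j+1}(G_j)$ for $j<k$ lie in $\intr D$. The iterate $g^{2k}$ is finite and univalent near $X$. For $j<k$, we have $g^{2j}(X)\subset\{r_j<|z|<r_{j+1}\}$ and $g^{2j+1}(X)\subset\D$.
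\end{enumerate}
Let $Y_k(g)$ be the union of $D$, the sets $E_j\cup g(E_j)$ for $j\le k$, the sets $g^l(G_j)$ for $j<k$ and $l\le2j$, and the sets $g^l(X)$ for $l<2k$. Condition (A$_k$) persists under perturbations of $g$ that are small near this compact subset of $\C$. We require that $f_k$ satisfies (A$_k$), and also:
\begin{enumerate}
\item[(B$_k$)] $X_k:=f_k^{2k}(X)$ lies in $\{|z|>r_k\}\setminus Y_k(f_k)$. The function $f_k$ maps $\{|z|\ge r_k\}\cup\{\infty\}$ into $\intr D$. The set $\operatorname{CV}(f_k)$ lies in the interior of $D\cup E_1\cup\dots\cup E_k$.
\end{enumerate}
Both conditions hold for $k=0$.

\emph{The inductive step.} Choose $G_k$ disjoint from $X$, and so close to $X$ that $f_k^{2k}(G_k)\subset\{|z|>r_k\}$ and
\[ Y:=Y_k(f_k)\cup\bigcup_{l\le2k}f_k^l(G_k) \]
misses $X_k$. The Cantor set $X_k$ does not separate the plane. By Hilbert's lemniscate theorem \cite[Theorem 5.5.8]{Ra}, there is a polynomial $P$ with
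\[ X_k\subset\{|P|<1\}\quad\text{and}\quad Q:=\{|P|\le1\}\subset\{|z|>r_k\}\setminus Y. \]
After rescaling $P$ slightly, $P'\ne0$ on $\Gamma:=\{|P|=1\}$. Choose $r_{k+1}$ with $Q\cup Y\subset\D_{r_{k+1}}(0)$.

Since $0$ is a simple pole, there is a disk $\Delta\subset\{0<|z|<1/(k+1)\}$ that $f_k$ maps univalently into $\{r_{k+1}<|z|<\infty\}$. Let $\Lambda$ be a nonconstant affine map with $\Lambda(Q)\subset\Delta$. Let $E_{k+1}\subset\Delta$ be a compact neighbourhood of $\Lambda(\Gamma)$ that misses $\Lambda(X_k)$.

As $f_k(Q)\subset D$, Lemma \ref{lem:glue} applies with $g=f_k$. Near $X$, the iterates $g_m^{2k+1}$ and $g_m^{2k+2}$ converge to the univalent maps $\Lambda\circ f_k^{2k}$ and $f_k\circ\Lambda\circ f_k^{2k}$, respectively. Moreover, $g_m\to f_k$ uniformly near $Y\cup\overline\Delta$ and on $\{|z|\ge r_{k+1}\}\cup\{\infty\}$. The sets $f_k(\Lambda(X_k))$ and $f_k(E_{k+1})$ are disjoint and lie in $\{|z|>r_{k+1}\}$. It follows that $f_{k+1}:=g_m$ satisfies (A$_{k+1}$) and (B$_{k+1}$) when $m$ is large.

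\emph{The limit.} The function $f_{k+1}$ satisfies (A$_k$), with $Y_k(f_{k+1})\subset\D_{r_{k+1}}(0)$. All later changes can be made as small as we wish on the closure of this disk. So we can arrange that $f_k$ converges locally uniformly on $\C$ to a meromorphic function $f$ that satisfies every (A$_k$). It has a pole at $0$ and infinitely many other poles, so it is transcendental. Since $f(D)\subset\intr D$, all of $D$ is attracted to an attracting fixed point, and hence so is every $E_j$.

Let $W$ be a spherical disk disjoint from the compact set $\Sigma:=D\cup\{0\}\cup\bigcup_jE_j$, and suppose that $f(x)\in W$. By Hurwitz's theorem and (B$_k$), there are branches of $f_k^{-1}$ on $W$ whose values at $f(x)$ tend to $x$. They omit $D\cup\{\infty\}$. So a subsequence converges to a branch of $f^{-1}$ on $W$ that takes $f(x)$ to $x$. Hence $S(f)\subset\Sigma$, as required.

The points of $X$ have unbounded orbits, and are limits of points of the sets $G_j$, which lie in the attracting basin. So $X\subset J(f)$. Every iterate is univalent near $X$, and the sets $f^n(X)$ are pairwise disjoint. The constant line field on $X$ can therefore be pushed forward to the sets $f^n(X)$, and then pulled back consistently to the whole grand orbit of $X$. The result is an invariant line field on $J(f)$.
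\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:mane} and \ref{thm:local}]
The set $L$ is finite, $\Rec(f)$ is closed, and $\Omega:=\C\setminus(\Rec(f)\cup L)$ is admissible. Proposition \ref{prop:applications} gives Theorem \ref{thm:mane}(a), and hence the statement about Cremer points. It also shows that the boundary of a rotation domain lies in $\Rec(f)\cup L\cup\{\infty\}$. This boundary has no isolated points, so it lies in $\Rec(f)$.

If $\infty\notin\Rec(f)$, then $\Omega$ contains a punctured neighbourhood of $\infty$. So Corollary \ref{cor:admissible} gives $\omega(z)\subset\Rec(f)\cup L$ for every typical point $z$. By Lemma \ref{lem:omega}, $\omega(z)\subset\Rec(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that there is an invariant line field on $J(f)$, and let $z$ be typical. The set $\Omega_\infty$ is admissible; let $(u_j,\Omega_j)_{j\le m}$ be its ladder. By Corollary \ref{cor:admissible}, these gauges are avoided, and traces accumulate only on the compact set $K_0:=K\cap\C$. In particular, $\omega(z)\subset K_0$. The same holds for every iterate of $z$. We now extend the ladder to deal with $K_0$.

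Choose $\delta>0$ so that $W:=\{x:\dist(x,K_0)\le\delta\}$ is a compact subset of $\C$ whose critical points all lie in $K_0$. Put
\[ u_{m+1}:=\max(1-\dist(\cdot,K_0)/\delta,\,0),\qquad\Omega_{m+1}:=\Omega_\infty. \]
This extends the ladder. Replacing $z$ by an iterate, we may assume that $u_{m+1}>0$ on the orbit of $z$. Since traces accumulate only on $K_0$, \eqref{eq:notavoided} shows that $u_{m+1}$ is avoided.

For critical points $c,c'\in W$, write $c\succ c'$ if $c'$ lies in the closure of the orbit of $f(c)$. This relation is transitive. It is irreflexive on $J(f)$, because $c\succ c$ would make $f(c)$ recurrent. If $c\in F(f)$ and $c'\in J(f)$, then $c\not\succ c'$, because $c'\notin L$. So we can list the critical points in $W\cap J(f)$ as $c_1,\dots,c_p$ in such a way that $c\succ c_j$ implies $c\in\{c_1,\dots,c_{j-1}\}$. For small $\delta'$, put
\[ u_{m+1+j}:=\min(\dist(\cdot,c_j)/\delta',\,1),\qquad
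\Omega_{m+1+j}:=\bigcup_{n\ge0}f^{-n}(\D^\#_{\delta'}(c_j)). \]
By Lemma \ref{lem:omega}, there is a point $x\in\omega(z)\setminus L$; it lies in $J(f)\cap\C$. Put
\[ \Omega_{m+p+2}:=\bigcup_{n\ge0}f^{-n}(\D^\#_{\delta'}(x)). \]
If $\delta'$ is small enough, then for $1\le j\le p+1$ we have
\begin{equation}\label{eq:critical}
f(c)\notin\Omega_{m+1+j}\quad\text{for every critical point }c\in W\setminus\{c_1,\dots,c_{j-1}\}.
\end{equation}

We check that $u_1,\dots,u_{m+j}$ guard $\Omega_{m+1+j}$. The set where these gauges are all at least $r$ is a compact subset of $W\setminus\{c_1,\dots,c_{j-1}\}$. Each of its points has a neighbourhood that is mapped onto a disk, either conformally or with branching only over a value that, by \eqref{eq:critical}, does not lie in $\Omega_{m+1+j}$. The guarding property follows by compactness. So $(u_j,\Omega_j)_{j\le m+1+p}$ is a ladder, and its gauges guard $\Omega_{m+p+2}$.

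By induction on $j$, each $u_{m+1+j}$ is avoided. Indeed, otherwise \eqref{eq:notavoided} gives a trace that converges to $c_j\in\Omega_{m+1+j}\setminus L$, contrary to Proposition \ref{prop:exclusion}(a). Finally, the same proposition shows that no trace converges to $x$. This is a contradiction, since $x\in\omega(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:escaping}]
After conjugating by a translation, $f(0)$ is finite. Choose $R_0$ so that $\D_{R_0}(0)$ contains $f(0)$, $S(f)\cap\C$ and an anchor. Put $N:=\{R_0<|x|<\infty\}$, $\pi(w):=R_0e^w$ and $h(x):=\log(|x|/R_0)$.

By (F2), each component of $f^{-1}(N\cup\{\infty\})$ is simply connected, and it omits $0$. So every lift of $\pi|_\HH$ under $f$ has the form $R_0e^{\Phi}$, where $\Phi$ maps $\HH$ into a simply connected domain that contains no disk of radius greater than $\pi$. As in \cite[Lemma 1]{EL2}, the Schwarz lemma and Koebe's theorem give
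\begin{equation}\label{eq:EL}
|\Phi'(w)|\le2\pi/\re w.
\end{equation}
Put $a:=4\pi+1$. By \eqref{eq:EL}, Euclidean disks of radius $1$ in the logarithmic coordinate lift along every chain in $\{h>a\}$, and each lift stays within distance $1$ of its centre in that coordinate.

Suppose that some typical point $z$ escapes. Passing to an iterate, we may assume that $h>a+2$ on its orbit. Take $\eps$ from Lemma \ref{lem:visible}(c) with $C=2$. Let $\Fam_n$ be the family of disks $\Delta=\D_\rho(y)$, with $\rho\le\eps$ and $|y-z|\le2\rho$, such that $f^n|_\Delta$ is locally injective and $f^l(\Delta)\subset\{a<h<\infty\}$ for all $l\le n$. This family contains small disks about $z$. Choose $\Delta_n=\D_{\rho_n}(y_n)\in\Fam_n$ with radius greater than half the supremum. Then $(\Delta_n,n)$ is visible.

By Lemma \ref{lem:visible}(b) and the lifting property above, $f^{l_n}(y_n)\to\infty$ along any subsequence for which $l_n\le n$ and $l_n\to\infty$. For fixed $l$, we have $f^l(y_n)\to f^l(z)$. So, for large $n$,
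\[ h(f^l(y_n))>a+1\qquad(0\le l\le n). \]
Write $f^n(y_n)=\pi(w_n)$; then $\re w_n\to\infty$. Fix $R$. By \eqref{eq:EL}, the first lift of $\pi|_{B(w_n,R)}$ along the orbit of $y_n$ stays within distance $2\pi R$ of its centre, in the logarithmic coordinate. Since $h(f^{n-1}(y_n))\to\infty$, the second lift stays within distance $1$ of its centre when $n$ is large, and then so do all later lifts. Thus $\pi|_{B(w_n,R)}$ lifts all the way to $y_n$ inside $\{h>a\}$. Lemma \ref{lem:double} now gives a disk in $\Fam_n$ of radius at least $2\rho_n$, which is impossible.
\end{proof}

\begin{thebibliography}{PRW}\small
\bibitem[AC]{AC} M. Aspenberg and W. Cui, \emph{Perturbations of exponential maps: non-recurrent dynamics}, arXiv:2206.11093.
\bibitem[BKL]{BKL} I. N. Baker, J. Kotus and Y. L\"u, \emph{Iterates of meromorphic functions IV: critically finite functions}, Results Math. 22 (1992), 651--656.
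\bibitem[Be]{Be} W. Bergweiler, \emph{Iteration of meromorphic functions}, Bull. Amer. Math. Soc. 29 (1993), 151--188.
\bibitem[BK]{BK} W. Bergweiler and J. Kotus, \emph{On the Hausdorff dimension of the escaping set of certain meromorphic functions}, Trans. Amer. Math. Soc. 364 (2012), 5369--5394.
\bibitem[BR]{BR} W. Bergweiler and L. Rempe, \emph{The escaping set in transcendental dynamics}, arXiv:2507.11370.
\bibitem[BL]{BL} C. J. Bishop and K. Lazebnik, \emph{A geometric approach to polynomial and rational approximation}, Int. Math. Res. Not. (2024).
\bibitem[DPU]{DPU} K. Drach, L. Pardo-Sim\'on and B. U\v{c}akar, \emph{Bounded-orbit wandering domains do not exist}, arXiv:2609.30103.
\bibitem[EL1]{EL1} A. Eremenko and M. Lyubich, \emph{Examples of entire functions with pathological dynamics}, J. London Math. Soc. 36 (1987), 458--468.
\bibitem[EL2]{EL2} A. Eremenko and M. Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier 42 (1992), 989--1020.
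\bibitem[GKS]{GKS} J. Graczyk, J. Kotus and G. \'Swi\k{a}tek, \emph{Non-recurrent meromorphic functions}, Fund. Math. 182 (2004), 269--281.
\bibitem[Ma]{Ma} R. Ma\~n\'e, \emph{On a theorem of Fatou}, Bol. Soc. Brasil. Mat. 24 (1993), 1--11.
\bibitem[MR]{MR} V. Mayer and L. Rempe, \emph{Rigidity and absence of line fields for meromorphic and Ahlfors islands maps}, arXiv:1012.4951.
\bibitem[McM]{McM} C. T. McMullen, \emph{Complex dynamics and renormalization}, Ann. of Math. Stud. 135, Princeton Univ. Press, 1994.
\bibitem[Ok]{Ok} Y. Okuyama, \emph{Linearization problem on structurally finite entire functions}, arXiv:math/0408222.
\bibitem[PRW]{PRW} N. Prochorov, L. Rempe and J. Waterman, \emph{Absence of bounded-orbit wandering domains}, arXiv:2609.28279.
\bibitem[Ra]{Ra} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge Univ. Press, 1995.
\bibitem[Re]{Re} L. Rempe, \emph{Rigidity of escaping dynamics for transcendental entire functions}, Acta Math. 203 (2009), 235--267.
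\bibitem[RvS]{RvS} L. Rempe and S. van Strien, \emph{Absence of line fields and Ma\~n\'e's theorem for non-recurrent transcendental functions}, Trans. Amer. Math. Soc. 363 (2011), 203--228; arXiv:0802.0666.
\bibitem[RS]{RS} P. J. Rippon and G. M. Stallard, \emph{Iteration of a class of hyperbolic meromorphic functions}, Proc. Amer. Math. Soc. 127 (1999), 3251--3258.
\bibitem[ST]{ST} M. Shishikura and Tan Lei, \emph{An alternative proof of Ma\~n\'e's theorem on non-expanding Julia sets}, in: The Mandelbrot set, theme and variations, Cambridge Univ. Press, 2000.
\bibitem[Ye]{Ye} Z. Ye, \emph{Hyperbolic area methods in meromorphic dynamics and elliptic polynomial skew products}, arXiv:2609.30067; see also arXiv:2609.23834.
\end{thebibliography}

\end{document}
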